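\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title{Rationality and tameness for cluster series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cluster series is the generating function of a canonical basis of a cluster algebra along a ray. Arkani-Hamed, Lam and Spradlin proposed that these series are rational. We show that this fails in wild type, in particular for the Grassmannians $\Gr(4,n)$ with $n\ge 9$. For the theta basis the series need not be rational, and for Lusztig's basis it need not even be D-finite. In rank 2 we determine the theta series on every imaginary ray and show that it is algebraic.
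\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the behavior of canonical bases of cluster algebras along a ray. Let $\cU$ be an upper cluster algebra of geometric type with invertible frozen variables. We assume that its extended exchange matrix $(b_{ij})$ has full rank and that it has a green-to-red sequence. Grassmannians give examples.

Fix a seed with extended cluster $x_1,\dots,x_N$, and put $\hat y_j=\prod_i x_i^{b_{ij}}$ for each mutable index $j$. We consider bases of $\cU$ of the form
\[
B(g)=x^gF_g(\hat y)\qquad(g\in\ZZ^N),
\]
where $F_g$ is a polynomial with constant term $1$. There are three standard ones (see \cite{q-trop}):
\begin{itemize}
\item the \emph{theta basis} \cite{ghkk};
\item the \emph{generic basis} \cite{gls,pl}, in the skew-symmetric case;
\item the \emph{triangular basis}, by which we mean the classical limit of the common triangular basis \cite{q-tri}, when that exists. For Grassmannians it is Lusztig's dual canonical basis, localized at the frozen variables \cite{q-tri,q-dual}.
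\end{itemize}

\begin{definition}
The \emph{cluster series} of the basis $B$ at $g$ is
\[
f_g(t)=\sum_{k\ge0}B(kg)\,t^k .
\]
We call it \emph{rational}, \emph{algebraic} or \emph{D-finite} if it is so as a series in $t$ over the field $\mathcal F=\CC(x_1,\dots,x_N)$.
\end{definition}

Each of these properties implies the next. The series is D-finite if and only if there are $\pi_0,\dots,\pi_d\in\mathcal F[k]$, not all zero, such that
\begin{equation}\label{eq:rec}
\sum_{j=0}^d\pi_j(k)\,B((k+j)g)=0\qquad(k\gg0).
\end{equation}
It is rational if and only if the $\pi_j$ can be chosen independent of $k$.

If $B(g)$ is a cluster monomial, then $f_g=1/(1-B(g)t)$. On the imaginary ray of an affine rank 2 cluster algebra, the theta series is rational by the Chebyshev recursion of \cite{sz}. The same recursion governs theta functions of closed curves on surfaces \cite{mq}. Arkani-Hamed, Lam and Spradlin \cite{ahls} studied $f_g$ for Grassmannians, with Lusztig's basis, in order to explain the square roots in scattering amplitudes. These roots arise from the poles of $f_g$. They were led to expect that $f_g$ is rational for every $g$; see also \cite{rsv}. We call this the \emph{rationality conjecture}. As far as we know, it has been open for both the theta basis and Lusztig's basis.

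We say that $\cU$ is \emph{wild} if $|b_{ij}b_{ji}|>4$ for some seed and some mutable $i,j$. Every cluster algebra of infinite mutation type is wild. Our first result disproves the conjecture in all these cases.

\begin{theorem}\label{th:main}
If $\cU$ is wild, there is a nonempty open cone in $\mathbb R^N$ such that the following holds for every lattice point $g$ in it.
\begin{enumerate}
\item The cluster series of the theta basis at $g$ is not rational.
\item If $\cU$ is skew-symmetric, the cluster series at $g$ of the generic basis, and of the triangular basis when it exists, are not D-finite.
\end{enumerate}
\end{theorem}

The Grassmannian $\Gr(r,n)$ is of infinite mutation type when $(r-2)(n-r-2)>4$; see \cite[Section 12]{fst}. This gives the following.

\begin{corollary}
If $(r-2)(n-r-2)>4$, the rationality conjecture fails for $\Gr(r,n)$, for each of the three bases. This applies to $\Gr(4,n)$ for $n\ge9$ and to $\Gr(3,n)$ for $n\ge10$.
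\end{corollary}

In rank 2 we can say exactly what replaces rationality for the theta basis. Let $\cA(b,c)$ be the cluster algebra with cluster variables $x_k$ $(k\in\ZZ)$, where $x_{k-1}x_{k+1}$ equals $1+x_k^b$ for odd $k$ and $1+x_k^c$ for even $k$. By \cite{haiku}, its theta basis consists of the greedy elements $x[a]$, $a\in\ZZ^2$, of \cite{llz1}. Put
\[
\cK=\{a\in\mathbb R_{>0}^2 : ca_1^2-bca_1a_2+ba_2^2<0\}.
\]
This cone is nonempty exactly when $bc>4$, and then its lattice points are the positive imaginary roots. Every $a\in\cK$ satisfies $a_1<ba_2$ and $a_2<ca_1$.

\begin{theorem}\label{th:det}
Let $\beta\in\cK$ be a primitive lattice vector. Then
\[
R_\beta=x_1^{\beta_1}x_2^{\beta_2}\exp\Big(-\sum_{k\ge1}x[k\beta]\,\frac{t^k}{k}\Big)
\]
is a polynomial in $x_1,x_2$, of degree $b\beta_2$ in $x_1$ and $c\beta_1$ in $x_2$. Its coefficients are power series in $t$, algebraic over $\QQ(t)$. It is irreducible and defines a rational curve.
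\end{theorem}

For comparison, when $b=c=2$ and $\beta=(1,1)$ the exponential equals $1-x[1,1]t+t^2$, which is the Chebyshev recursion. When $b=c=3$ we obtain
\begin{equation}\label{eq:example}
\exp\Big(-\sum_{k\ge1}x[k,k]\frac{t^k}{k}\Big)=(1-u)(1+2u)-x[1,1]\,t+x_1x_2\,t^2,
\end{equation}
where $u=t^3+3t^6+\cdots$ solves $u(1-u)^3=t^3$.

\begin{theorem}\label{th:rank2}
For every $a\in\ZZ^2$ the series $\sum_{k\ge0}x[ka]t^k$ is algebraic. It is rational if and only if $a\notin\cK$.
\end{theorem}

We will see that if this series were rational for some $a\in\cK$, then so would be the series formed by the coefficients of one fixed monomial. The following key lemma rules this out.

\begin{lemma}\label{lem:key}
Let $\alpha\in\cK\cap(b\ZZ\times c\ZZ)$, and let $\gamma_k$ be the coefficient of $x_1^{-b}x_2^{-c}$ in $x[k\alpha]$. Then $\sum_{k\ge1}\gamma_ku^k$ is not rational.
\end{lemma}

Our method comes from the paper \cite{llz2}, in which Lee, Li and Zelevinsky showed that indecomposable positive elements do not form a basis in wild rank 2. We take two ideas from it.
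\begin{itemize}
\item A compatible pair on a short Dyck path can be placed inside a longer path and padded with initial horizontal and final vertical edges. In \cite{llz2} this compares two greedy elements. We apply it to two pairs at once, which gives a quadratic inequality and Lemma~\ref{lem:key}.
\item The support of a basis element at an imaginary root is not convex. The shape of the greedy support leads to Theorem~\ref{th:det}. For the other two bases the support has a curved boundary, by results of Li \cite{li} and Reineke \cite{re}, and this is incompatible with \eqref{eq:rec}.
\end{itemize}
Lemma~\ref{lem:system} below is in the spirit of the observation of Kontsevich and Soibelman that factorizations of cluster transformations produce algebraic series; see \cite{ma}. The numbers $\gamma_k$ are relatives of Euler characteristics of Kronecker moduli spaces (compare \cite{blm}). Gluing was used to bound those in \cite{we}, and their growth rate is the subject of \cite{ok}. We do not use these results.

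We do not decide whether theta series are algebraic in higher rank, and we prove nothing about $\Gr(4,8)$ or $\Gr(3,9)$.

\section{Compatible pairs and supports of greedy elements}

This section collects what we need from \cite{bfz,llz1,llz2,haiku}. We write $x^m=x_1^{m_1}x_2^{m_2}$.

The maximal Dyck path $\mathcal D^{a_1\times a_2}$ is the highest lattice path from $(0,0)$ to $(a_1,a_2)$ that stays weakly below the diagonal. We regard it as a word in the letters $\sH$ (horizontal) and $\sV$ (vertical). A pair of sets of horizontal and vertical edges is then a \emph{marking} of some of the letters. For a marked word $W$ put
\[
\varphi(W)=b\cdot\#\{\text{marked }\sV\}-\#\{\sH\},\qquad
\psi(W)=c\cdot\#\{\text{marked }\sH\}-\#\{\sV\}.
\]
Both functions are additive, and each letter contributes at least $-1$.

\begin{definition}
A \emph{clash} is a marked word that begins with a marked $\sH$, ends with a marked $\sV$, and has $\psi>0$ on all proper nonempty prefixes and $\varphi>0$ on all proper nonempty suffixes. A marking of $\mathcal D^{a_1\times a_2}$ is a \emph{compatible pair} if no cyclic rotation of it contains a clash as a factor.
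\end{definition}

This is the definition of \cite{llz1}, because $\varphi$ and $\psi$ cannot pass from a positive to a negative value without vanishing. Note that a clash $I$ has $\varphi(I)\ge0$ and $\psi(I)\ge0$.

\begin{theorem}[\cite{llz1}]\label{th:pairs}
For $a\in\ZZ_{\ge0}^2$ we have $x[a]=\sum_W x_1^{\varphi(W)}x_2^{\psi(W)}$, where $W$ runs over the compatible pairs on $\mathcal D^{a_1\times a_2}$.
\end{theorem}

A Laurent polynomial is \emph{pointed at $a$} if it lies in $x^{-a}\ZZ[x_1^b,x_2^c]$ and contains $x^{-a}$ with coefficient $1$. For a lattice point $a\in\cK$, let $P_a$ consist of the two points $(ba_2-a_1,-a_2)$ and $(-a_1,ca_1-a_2)$, together with all $m\ge-a$ such that
\[
m_2<0\ \text{ and }\ m_1<\Big(\frac{a_1}{a_2}-b\Big)m_2,
\qquad\text{or}\qquad
m_1<0\ \text{ and }\ m_2<\Big(\frac{a_2}{a_1}-c\Big)m_1 .
\]
This is a half-open quadrilateral with a reflex angle at the origin. It does not meet $\ZZ_{\ge0}^2$.

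\begin{theorem}[\cite{llz1,llz2}, {\cite[Section 2]{haiku}}]\label{th:support}
For a lattice point $a\in\cK$, the element $x[a]$ is the unique element of $\cA(b,c)$ that is pointed at $a$ and has support in $P_a$.
\end{theorem}

By \cite{bfz},
\begin{equation}\label{eq:upper}
\cA(b,c)=\ZZ[x_0^{\pm1},x_1^{\pm1}]\cap\ZZ[x_1^{\pm1},x_2^{\pm1}]\cap\ZZ[x_2^{\pm1},x_3^{\pm1}].
\end{equation}
Finally, let $\sigma_1$ be the automorphism fixing $x_1$ and sending $x_2$ to $x_0$. Let $\sigma_2$ fix $x_2$ and send $x_1$ to $x_3$. By \cite[Proposition 1.8]{llz1}, for lattice points $a\in\cK$,
\begin{equation}\label{eq:sigma}
\sigma_1(x[a])=x[a_1,ca_1-a_2],\qquad\sigma_2(x[a])=x[ba_2-a_1,a_2].
\end{equation}
Both reflections preserve $\cK$ and preserve primitivity.

\section{Extremal padding and its compatibility}

In this section we prove Lemma~\ref{lem:key}. Write $\alpha=(bp,cq)$, and let $\rho=cq/(bp)$ be its slope. The condition $\alpha\in\cK$ means that $bp^2+cq^2<bcpq$. It gives
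\begin{equation}\label{eq:wild}
\frac q{bp}+\frac p{cq}<1,\qquad c>\rho,\qquad b>\frac1\rho,\qquad(c-\rho)\Big(b-\frac1\rho\Big)>1 .
\end{equation}
Let $\cC$ be the word of $\mathcal D^{bp\times cq}$, so that $\cC^k$ is the maximal Dyck path to $k\alpha$.

\begin{definition}
A marked word is \emph{admissible} if it contains no clash, has $\varphi\le0$ on all prefixes, and has $\psi\le0$ on all suffixes. Let $Z_k(i,j)$ be the number of admissible markings of $\cC^k$ with $\varphi=-bi$ and $\psi=-cj$. Put $Z_k=Z_k(1,1)$.
\end{definition}

Suppose an admissible word $W$ is a factor of some marked word. A clash that begins in $W$ cannot end after $W$, since it would have a proper prefix that is a suffix of $W$. Hence no clash begins in $W$. Likewise no clash ends in $W$. It follows that a concatenation of admissible words is admissible, and that an admissible marking of $\cC^k$ is a compatible pair.

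The next lemma is our version of the injection of \cite[Section 4]{llz2}.

\begin{lemma}\label{lem:pad}
Let $i,j\ge0$. If $K$ is large enough, then $Z_k(i,j)\le Z_{k+K}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Put $n_1=Kq+j-1$ and $n_2=Kp+i-1$. By the first inequality in \eqref{eq:wild}, for large $K$ we can write $K=K_1+K_2$ with $n_1\le K_1bp$ and $n_2\le K_2cq$.

Given a word $W$ counted by $Z_k(i,j)$, form $W'=\cC^{K_1}W\cC^{K_2}$, and mark its first $n_1$ letters $\sH$ and its last $n_2$ letters $\sV$. We call these letters \emph{new}. They lie outside $W$, so $W\mapsto W'$ is injective. We have $\varphi(W')=-b$ and $\psi(W')=-c$. It remains to show that $W'$ is admissible.

Let $P$ be a prefix of $W'$ that ends before some new $\sH$, and let $r$ be its number of letters $\sH$. All of these are marked, and $P$ has no marked $\sV$. Since the path stays below the diagonal, $P$ has at most $\rho r$ letters $\sV$. Thus
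\begin{equation}\label{eq:P}
\varphi(P)=-r,\qquad\psi(P)\ge(c-\rho)r\ge0 .
\end{equation}
In the same way, a suffix $S$ that starts after some new $\sV$ and has $s$ letters $\sV$ satisfies
\begin{equation}\label{eq:S}
\psi(S)=-s,\qquad\varphi(S)\ge(b-1/\rho)s\ge0 .
\end{equation}

A prefix of $W'$ containing no new $\sV$ has $\varphi\le0$, because $W$ is admissible. Any other prefix is the complement of a suffix as in \eqref{eq:S}, so it has $\varphi\le-b$. The condition on suffixes is symmetric.

A clash $I$ in $W'$ can neither begin nor end in $W$. So it runs from a new $\sH$ to a new $\sV$, and $W'=PIS$ with $P,S$ as above. Then
\[
0\le\varphi(I)\le-b+r-(b-1/\rho)s,\qquad
0\le\psi(I)\le-c+s-(c-\rho)r .
\]
These give $r>(b-1/\rho)s$ and $s>(c-\rho)r$, which contradicts \eqref{eq:wild}.
\end{proof}

\begin{lemma}\label{lem:concat}
We have $\sum_{k+l=n}Z_kZ_l\le Z_n(2,2)$, where $k,l\ge1$.
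\end{lemma}

\begin{proof}
It suffices to show that concatenation is injective. Suppose $W_1W_2=W_1'W_2'$ with $W_1'=W_1Y$ and $W_2=YW_2'$, where $Y$ is nonempty. Then $Y$ is a marking of a power of $\cC$ with $\varphi(Y)=\psi(Y)=0$. It is admissible, being a prefix of $W_2$ and a suffix of $W_1'$. So it contributes a constant term to some $x[l\alpha]$ with $l\ge1$. This contradicts Theorem~\ref{th:support}.
\end{proof}

\begin{lemma}\label{lem:cut}
There are constants $M,K$ such that $Z_k\le\gamma_k\le Mk\,Z_{k+K}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
The first inequality follows from Theorem~\ref{th:pairs}. For the second, take a compatible pair on $\cC^k$ with $\varphi=-b$ and $\psi=-c$. Rotate it so that it starts where the partial sums of $\varphi$ are largest. Then all prefixes have $\varphi\le0$.

We cut this word into pieces from right to left. If the last letter is not a marked $\sV$, we cut it off as a single letter. Otherwise we cut off the shortest nonempty suffix $J$ with $\varphi(J)=0$, and call it a \emph{block}. Such a suffix exists because the remaining word has $\varphi\le0$. The pieces depend only on which letters $\sV$ are marked. Since the total value of $\varphi$ is $-b$, exactly $b$ of the single letters are $\sH$.

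We claim that each block $J$ is admissible. It contains no clash. Its proper nonempty suffixes have $\varphi>0$, so its prefixes have $\varphi\le0$. Write $J=J^-\sV$, and suppose that some suffix of $J$ has $\psi>0$. Then so does some suffix of $J^-$. Among the suffixes of $J^-$ with the largest $\psi$, let $I$ be the shortest. Every nonempty prefix of $I$ has $\psi>0$. Hence $I\sV$ is a clash, which is impossible. This proves the claim.

Now unmark the $b$ single letters $\sH$. The result is a concatenation of admissible words. Adding unmarked letters at both ends, we get an admissible marking of $\cC^{k+1}$. It is counted by $Z_{k+1}(p+1,j)$ for some $j$ with $q+1\le j\le q+1+b$. The original pair is determined by this marking, the rotation, and the old marks on the $b$ single letters. Therefore
\[
\gamma_k\le2^b\,k(bp+cq)\sum_{j=q+1}^{q+1+b}Z_{k+1}(p+1,j),
\]
and Lemma~\ref{lem:pad} completes the proof.
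\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $Z(u)=\sum_{k\ge1}Z_ku^k$. This series is nonzero, by Lemma~\ref{lem:pad} applied to the unmarked word $\cC$. By Lemmas~\ref{lem:pad} and \ref{lem:concat}, there is $K$ such that
\[
u^KZ(u)^2\le Z(u)
\]
coefficientwise. In particular $Z$ is not a polynomial. Its coefficients are integers of at most exponential growth, so its radius of convergence $u_0$ lies in $(0,1]$. For $0<u<u_0$ the inequality gives $Z(u)\le u^{-K}$. Hence $Z(u_0)<\infty$.

By Lemma~\ref{lem:cut}, the series $\sum\gamma_ku^k$ also has radius $u_0$, and $\sum\gamma_ku_0^k/k<\infty$. If it were rational, it would have a pole at $u_0$ by Pringsheim's theorem. Integrating would then give $\sum\gamma_ku_0^k/k=\infty$, a contradiction.
\end{proof}

\section{Greedy elements along an imaginary ray}

In this section we prove Theorem~\ref{th:det}. Fix a primitive lattice vector $\beta\in\cK$. We work in the ring $\QQ[[z_1,z_2]][z_1^{-1},z_2^{-1}]$, and give $z^m$ the \emph{degree}
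\[
\nu(m)=\beta_1m_2-\beta_2m_1 .
\]
Put $t=z^\beta$, and choose a monomial $w$ of degree $1$. A homogeneous element of degree $n$ is $w^n$ times a Laurent series in $t$.

Let $\fm$ be the set of series in $\ZZ[[z_1^b,z_2^c]]$ without constant term. Let $\fm_{>0}$ and $\fm_{\le0}$ consist of those whose terms all have positive, respectively nonpositive, degree. Every element of $1+\fm$ factors uniquely as an element of $1+\fm_{>0}$ times an element of $1+\fm_{\le0}$. By induction on the $\fm$-adic order, there are therefore unique $U,U'\in1+\fm_{>0}$ and $V,V'\in1+\fm_{\le0}$ with
\begin{equation}\label{eq:system}
U'V=1+z_1^bU^b,\qquad UV'=1+z_2^cV^c .
\end{equation}
Let $V_0,V_0'\in1+t\ZZ[[t]]$ be the parts of $V,V'$ of degree zero. Put
\[
X_0=z_2^{-1}U',\qquad X_1=z_1U,\qquad X_2=z_2V,\qquad X_3=z_1^{-1}V' .
\]
Then \eqref{eq:system} becomes the pair of exchange relations $X_0X_2=1+X_1^b$ and $X_1X_3=1+X_2^c$. We write $X^m=X_1^{m_1}X_2^{m_2}$.

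\begin{lemma}\label{lem:system}
{\rm(1)} $X_1$ and $X_2$ are Laurent polynomials in $w$ whose coefficients are algebraic over $\QQ(t)$. Their pole orders are $(\beta_2,\,b\beta_2-\beta_1)$ at $w=0$ and $(c\beta_1-\beta_2,\,\beta_1)$ at $w=\infty$.

{\rm(2)} We have $d\log X_1\wedge d\log X_2=d\log z_1\wedge d\log z_2$ and $V_0^{\beta_2}=(V_0')^{\beta_1}$.
\end{lemma}

\begin{proof}
(1) From $V=(1+z_1^bU^b)/U'$ we see that the lowest component of $V$ is $z_1^b$, of degree $-b\beta_2$. From $U=(1+z_2^cV^c)/V'$ we see that the highest component of $U$ is $z_2^cV_0^c/V_0'$, of degree $c\beta_1$. This gives the pole orders. Solving \eqref{eq:system} for $U'$ and $V'$ shows that they too have finitely many components. Let $L$ bound the absolute values of all the degrees that occur.

Take as unknowns the components of $U,U'$ of degrees $1,\dots,L$ and those of $V,V'$ of degrees $-L,\dots,0$. The components of \eqref{eq:system} of degrees $-L,\dots,L$ form a square polynomial system for them over $\ZZ[z_1,z_2]$. At $z_1=z_2=0$ its Jacobian matrix is a permutation matrix. So the Jacobian determinant is nonzero, and the solution is algebraic over $\QQ(z_1,z_2)=\QQ(t,w)$. Since $w$ is transcendental over $\QQ((t))$, the coefficient of each power of $w$ is algebraic over $\QQ(t)$.

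(2) Write $d\log X_1\wedge d\log X_2=\Delta\;d\log z_1\wedge d\log z_2$. By the exchange relations, this form equals both
\[
d\log(z_1U)\wedge d\log(z_2/U')\qquad\text{and}\qquad d\log(z_1/V')\wedge d\log(z_2V).
\]
By the first expression, $\Delta-1$ has only terms of positive degree. By the second, $\Delta$ has no terms of positive degree, and its part of degree zero is
\[
1+t\frac{d}{dt}\log\big(V_0^{\beta_2}(V_0')^{-\beta_1}\big).
\]
Both claims follow.
\end{proof}

The substitution $x_i\mapsto X_i$ is invertible. So there is a unique $E\in x^{-\beta}\ZZ[[x_1^b,x_2^c]]$ with $E(X_1,X_2)=z^{-\beta}$. The substitution also preserves constant terms. Indeed, for $m\ne0$ the form $X^m\,d\log X_1\wedge d\log X_2$ is exact, so $X^m$ has no constant term by Lemma~\ref{lem:system}(2). Writing $[x^m]$ for the coefficient of $x^m$, we conclude that
\begin{equation}\label{eq:dual}
[x^m]\,E^k=[z^{k\beta}]\,X^{-m}.
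\end{equation}

The next proposition recovers the whole ray from $E$. Its one-variable model is the definition of Faber polynomials as truncated powers of a single series.

\begin{proposition}\label{pr:faber}
For $k\ge1$, the element $x[k\beta]$ is obtained from $E^k$ by deleting all terms $x^m$ with $m\in\ZZ_{\ge0}^2$.
\end{proposition}

\begin{proof}
Let $T$ be this truncation, and put $a=k\beta$. We check the conditions of Theorem~\ref{th:support}. The series $T$ lies in $x^{-a}\ZZ[[x_1^b,x_2^c]]$ and contains $x^{-a}$ with coefficient $1$.

Fix $j>0$, and put $\kappa(i)=[z^a]X_1^iX_0^{-j}$. We have $X_1^iX_0^{-j}\in z_1^iz_2^j(1+\fm_{>0})$. Hence $\kappa(i)\ne0$ implies that $i\le a_1$, and that $\nu(i,j)<0$ or $(i,j)=a$. In particular only finitely many $\kappa(i)$ are nonzero. By \eqref{eq:dual} and $X_2=(1+X_1^b)/X_0$, the terms of $T$ of degree $-j$ in $x_2$ add up to
\[
x_2^{-j}(1+x_1^b)^j\sum_i\kappa(i)x_1^{-i}=x_0^{\,j}\sum_i\kappa(i)x_1^{-i}.
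\]
An exponent $(m_1,-j)$ occurring here has $m_1\le bj-i$ for some $i$ with $\kappa(i)\ne0$. So either $m_1<(b-\beta_1/\beta_2)j$, or the exponent is $(ba_2-a_1,-a_2)$. In both cases it lies in $P_a$.

Next consider $X_2^iX_3^{-j}\in z_1^jz_2^i(1+\fm_{\le0})$. If $\nu(j,i)=0$, then its part of degree zero is exactly $z_1^jz_2^i$, because $V_0^{\beta_2}=(V_0')^{\beta_1}$. So it can contain $z^a$ only if $j\le a_1$, $i\le a_2$, and either $\nu(j,i)>0$ or $(j,i)=a$. As before, the terms of $T$ of degree $-j$ in $x_1$ have exponents in $P_a$. They add up to $x_3^{\,j}$ times a Laurent polynomial in $x_2$.

Thus $T$ is a Laurent polynomial with support in $P_a$, and it belongs to $\cA(b,c)$ by \eqref{eq:upper}. Hence $T=x[a]$.
\end{proof}

Let $\KK$ be an algebraic closure of $\CC((t))$. Let $\Gamma\subset\KK^2$ be the curve parametrized by $w\mapsto(X_1,X_2)$. Let $G$ be the coefficient of $w^0$ in $X_1^bX_2^c$. By \eqref{eq:dual} and Proposition~\ref{pr:faber},
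\begin{equation}\label{eq:G}
G=\sum_{k\ge1}\big([x_1^{-b}x_2^{-c}]\,x[k\beta]\big)\,t^k .
\end{equation}

\begin{lemma}\label{lem:curve}
The parametrization of $\Gamma$ is birational. Every automorphism of $\KK$ over $\CC$ that preserves $\Gamma$ fixes $t$ and $G$.
\end{lemma}

\begin{proof}
The only poles of the parametrization are $w=0$ and $w=\infty$. The two pairs of pole orders in Lemma~\ref{lem:system} are not proportional, since their determinant is
\[
c\beta_1^2-bc\beta_1\beta_2+b\beta_2^2\ne0 .
\]
So $0$ and $\infty$ lie over different places of $\Gamma$, and the parametrization is totally ramified at $0$. Its degree therefore divides $\gcd(\beta_2,b\beta_2-\beta_1)=1$.

Let $\tau$ preserve $\Gamma$. Applying $\tau$ to the coefficients of $X_1,X_2$ gives another birational parametrization, with the same pole orders at $0$ and at $\infty$. It differs from the first by a substitution $w\mapsto\lambda w$. This substitution does not change $G$. Nor does it change the value of $X_1^{\beta_1}X_0^{-\beta_2}$ at $w=0$, which is $t$.
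\end{proof}

\begin{proof}[Proof of Theorem \ref{th:det}]
For the moment regard $t$ as an independent variable. By Proposition~\ref{pr:faber}, the differences $E^k-x[k\beta]$ lie in $\ZZ[[x_1,x_2]]$. They have no constant term, by \eqref{eq:dual} with $m=0$. Therefore
\begin{equation}\label{eq:factor}
R_\beta=(x^\beta-t\,x^\beta E)\exp\Big(\sum_{k\ge1}\big(E^k-x[k\beta]\big)\frac{t^k}{k}\Big),
\end{equation}
and both factors lie in $\QQ[[x_1,x_2,t]]$. So $R_\beta$ has no negative powers of $x_1$ or $x_2$, and its value at $x_1=x_2=0$ is $-t$.

Apply this to $\beta'=(\beta_1,c\beta_1-\beta_2)$. All exponents of $x_2$ in $x^{-\beta'}R_{\beta'}$ are at least $\beta_2-c\beta_1$. By \eqref{eq:sigma}, $\sigma_1$ sends $x^{-\beta'}R_{\beta'}$ to $x^{-\beta}R_\beta$, and it reverses the sign of the exponent of $x_2$. Hence $R_\beta$ has degree at most $c\beta_1$ in $x_2$. Using $\sigma_2$, we see that it has degree at most $b\beta_2$ in $x_1$.

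The first factor in \eqref{eq:factor} vanishes under $x_i\mapsto X_i$, $t\mapsto z^\beta$. So $R_\beta$ vanishes on $\Gamma$. As functions of $w$, the Laurent polynomials $X_1$ and $X_2$ have degrees $c\beta_1$ and $b\beta_2$. By Lemma~\ref{lem:curve}, the irreducible equation of $\Gamma$ thus has degree $c\beta_1$ in $x_2$ and $b\beta_2$ in $x_1$. Hence $R_\beta$ is this equation, normalized to have constant term $-t$. Its coefficients are algebraic by Lemma~\ref{lem:system}(1).
\end{proof}

For $b=c=3$ and $\beta=(1,1)$, take $u$ as in \eqref{eq:example} and put $v=z_2^3(1-u)^{-6}$. The solution of \eqref{eq:system} has $U=1+v$ and $V=(1-u)^{-3}(1+u/v)$. Substitution shows that
\[
(1-u)(1+2u)x_1x_2-t(1+x_1^3+x_2^3)+t^2x_1^2x_2^2
\]
vanishes on $\Gamma$. This polynomial has the degrees and the constant term of $R_\beta$, which proves \eqref{eq:example}.

\section{Proofs of main results}

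It remains to prove Theorems~\ref{th:rank2} and \ref{th:main}.

\begin{proof}[Proof of Theorem \ref{th:rank2}]
Suppose $a\notin\cK$. Then either $x[a]$ is a cluster monomial and $x[ka]=x[a]^k$, or $bc=4$ and the $x[ka]$ satisfy a Chebyshev recursion \cite{sz,llz1}. In both cases the series is rational.

Now let $a=j\beta\in\cK$ with $\beta$ primitive. For each $j$th root of unity $\zeta$, let $\tau_\zeta$ be an automorphism of $\KK$ extending $t\mapsto\zeta t$ on $\CC((t))$, with $\tau_1=\mathrm{id}$. By Theorem~\ref{th:det},
\begin{equation}\label{eq:section}
j\sum_{k\ge1}x[ka]\,t^{jk}=-\sum_\zeta\tau_\zeta\Big(\frac{t\,\partial_tR_\beta}{R_\beta}\Big).
\end{equation}
This proves algebraicity.

Regard the right side of \eqref{eq:section} as a rational function of $x_1,x_2$ over $\KK$. The fraction $t\,\partial_tR_\beta/R_\beta$ has a pole along $\Gamma$. Otherwise, comparing degrees, it would be independent of $x_1$ and $x_2$, whereas its coefficient of $t$ is $-x[\beta]$. The curves $\tau_\zeta\Gamma$ are distinct by Lemma~\ref{lem:curve}. So they are exactly the polar curves of \eqref{eq:section}.

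Assume that \eqref{eq:section} lies in $\CC(t,x_1,x_2)$. Then every automorphism $\tau$ of $\KK$ over $\CC(t)$ sends $\Gamma$ to some $\tau_\zeta\Gamma$. By Lemma~\ref{lem:curve}, $\tau_\zeta^{-1}\tau$ fixes $t$ and $G$. Hence $\zeta=1$ and $\tau G=G$. As this holds for all $\tau$, we get $G\in\CC(t)$.

Let $\alpha=k_0\beta$ be the smallest positive multiple of $\beta$ in $b\ZZ\times c\ZZ$. Since $x[k\beta]$ is pointed, \eqref{eq:G} reads $G=\sum_k\gamma_kt^{k_0k}$. This contradicts Lemma~\ref{lem:key}.
\end{proof}

To pass to higher rank, choose a seed of $\cU$ with $b_{12}=-b$, $b_{21}=c$, where $b,c>0$ and $bc>4$. In $\cA(b,c)$ we have $\hat y_1=x_2^c$ and $\hat y_2=x_1^{-b}$. A basis element pointed at $a\in\cK$ has $g$-vector $(ba_2-a_1,-a_2)$. The cone in Theorem~\ref{th:main} is
\begin{equation}\label{eq:cone}
\{g:(g_1,g_2)=(ba_2-a_1,-a_2)\text{ for some }a\in\cK\}.
\end{equation}
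We need two known facts. The first says that the three bases are compatible with freezing.

\begin{proposition}\label{pr:freeze}
For each of the three bases, $F_g(y_1,y_2,0,\dots,0)$ is the polynomial $F_{(g_1,g_2)}$ of the corresponding basis of $\cA(b,c)$.
\end{proposition}

\begin{proof}
For the theta basis and the triangular basis, this is Qin's theorem on freezing operators \cite{q-freeze}; for theta functions see also \cite{mu}. The triangular basis of $\cA(b,c)$ is the classical limit of that of Berenstein and Zelevinsky \cite{bz}, by \cite{q-comp}.

For the generic basis, $F_g=\sum_e\chi(\Gr_eM)y^e$, where $M$ is the kernel of a general map
\[
\bigoplus_i I_i^{\max(-g_i,0)}\longrightarrow\bigoplus_i I_i^{\max(g_i,0)}
\]
between injective modules over the Jacobian algebra \cite{pl}. Setting $y_i=0$ for $i>2$ replaces $M$ by its largest submodule supported at the vertices $1,2$. This is a left exact functor to representations of the Kronecker quiver with $b$ arrows. It kills $I_i$ for $i>2$, sends $I_1,I_2$ to the corresponding injectives, and is surjective on maps between injectives. So it sends $M$ to the kernel of a general map for $(g_1,g_2)$.
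\end{proof}

The second fact describes the boundary of the support.

\begin{theorem}[\cite{li,sc,re}]\label{th:conic}
Let $b=c\ge3$, and let $a\in\cK$ be a lattice point. Write the triangular or generic basis element of $\cA(b,b)$ pointed at $a$ as
\[
x^{-a}\sum_{0\le p\le a_2,\ 0\le q\le a_1}e(p,q)\,x_1^{bp}x_2^{bq},
\]
and put $D=a_2p+a_1q-p^2-bpq-q^2$. Then $e(p,q)=0$ if $D<0$, and $e(p,q)>0$ if $D=0$.
\end{theorem}

For the triangular basis this is part of the support conjecture of \cite{llrz}, proved in the skew-symmetric case in \cite{li}. The quantum coefficients are nonnegative \cite{na}, so the support is unchanged in the classical limit. For the generic basis, $e(p,q)$ is the Euler characteristic of the variety of subrepresentations of dimension $(q,a_2-p)$ in a general Kronecker representation of dimension $a$. This variety is empty or has dimension $D$ \cite{sc}. For $a\in\cK$ it is nonempty whenever $D\ge0$ \cite{re}.

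\begin{proof}[Proof of Theorem \ref{th:main}]
Let $g$ be a lattice point in the cone \eqref{eq:cone}, and let $a\in\cK$ be the corresponding lattice point. Suppose that \eqref{eq:rec} holds. We first reduce it to rank 2.

Clear denominators and cancel $x^{kg}$. By the full rank assumption, the Laurent ring in $x_1,\dots,x_N$ is free over the Laurent ring in the $\hat y_j$. Taking a nonzero component, we get a nontrivial recurrence for the polynomials $F_{kg}(y)$, with coefficients in $\CC[y,k]$. For each $i>2$ in turn, divide the coefficients by the largest common power of $y_i$ and set $y_i=0$. By Proposition~\ref{pr:freeze}, the result is a nontrivial recurrence for the rank 2 polynomials $F_{k(g_1,g_2)}$. Its coefficients are independent of $k$ if the $\pi_j$ are.

For the theta basis, a recurrence with coefficients independent of $k$ would make $\sum_kx[ka]t^k$ rational. This contradicts Theorem~\ref{th:rank2}, and proves (1).

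For (2) we have $b=c\ge3$. Let $e(k,p,q)$ be the coefficients in Theorem~\ref{th:conic} for $ka$, extended by zero, and put
\[
D(k,p,q)=k(a_2p+a_1q)-p^2-bpq-q^2 .
\]
Comparing coefficients in the recurrence, we obtain a nonempty finite set $\Sigma\subset\ZZ^3$ and nonzero polynomials $\pi_\delta\in\CC[k]$ such that
\begin{equation}\label{eq:stencil}
\sum_{\delta\in\Sigma}\pi_\delta(k)\,e(n+\delta)=0
\end{equation}
for all $n=(k,p,q)$ with $k$ large.

The form $p^2+bpq+q^2$ has no rational linear factor, so it is not divisible by $a_2p+a_1q$. Hence the ternary quadratic form $D$ is irreducible over $\CC$, and so nondegenerate. For positive integers $r,s$, put $\ell=a_2r+a_1s$ and
\[
n_0=(r^2+brs+s^2,\ r\ell,\ s\ell).
\]
Then $D(n_0)=0$. Also $n_0$ satisfies $0\le p\le ka_2$ and $0\le q\le ka_1$, because $a_1<ba_2$ and $a_2<ba_1$.

For a fixed vector $v\ne0$, the equation $\nabla D(n_0)\cdot v=0$ holds at no more than two points of the projective conic $D=0$. So we can choose $r,s$ such that $\delta\mapsto\nabla D(n_0)\cdot\delta$ is injective on $\Sigma$. Let $\delta_0$ be the element where this function is largest. For $\delta\in\Sigma\setminus\{\delta_0\}$ and all large integers $L$,
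\[
D(Ln_0+\delta-\delta_0)=L\,\nabla D(n_0)\cdot(\delta-\delta_0)+D(\delta-\delta_0)<0 .
\]
Take $n=Ln_0-\delta_0$ in \eqref{eq:stencil}. By Theorem~\ref{th:conic}, all terms with $\delta\ne\delta_0$ vanish, while $e(Ln_0)>0$. So $\pi_{\delta_0}$ has infinitely many zeros, a contradiction. This proves (2).
\end{proof}

\end{document}
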